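\documentclass[aps,pre,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}

\title{Exact tails of the vorticity distribution in two-dimensional turbulence on a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the probability of a strong fluctuation of the coarse-grained vorticity $\varpi$ for the randomly forced Navier-Stokes equation on a sphere. No closure or saddle-point approximation is used. For white-in-time Gaussian pumping whose correlation decreases with distance, we prove that every steady state obeys $\ln\Prob(\varpi>x\sigma)=-x^2/2+O(\ln x)$, where $\sigma^2$ is the variance in the linear problem. The error is uniform in the viscosity, the friction $\alpha$ and the enstrophy input $H$. At the scales of the direct cascade, $\sigma^2\approx H/2\alpha$. The exponential law of Falkovich, Lebedev and Stepanov is therefore not the asymptotic tail of these states. A finite-time version of the result shows that the vortex erosion on which that law rests is absent from the forced Euler equation on the sphere. An exponential range at intermediate amplitudes in a very large domain is not excluded.
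\end{abstract}

\maketitle

\section{Introduction}

The probability of a rare event is a demanding test of universality in turbulence. Typical fluctuations in a cascade are expected to remember only the flux. An exceptional fluctuation takes a long time to build, and it may remember more. In the direct cascade of two-dimensional ($2d$) turbulence, the quantity to examine is the vorticity $\varpi$ averaged over a scale $R$ below the pumping length $L$. Its typical value is expected to be $\varpi_{rms}\sim[H\ln(L/R)]^{1/3}$, where $H$ is the enstrophy flux \cite{Kra,FL94}.

Falkovich, Lebedev and Stepanov (FLS) argued that the same combination governs the tail of the probability density \cite{FLS}:
\begin{equation}
\ln{\cal P}(\varpi)\sim-\frac{|\varpi|}{[H\ln(L/R)]^{1/3}},\qquad |\varpi|\gg\varpi_{rms}.
\label{fls}
\end{equation}
They used the instanton method \cite{FKLM}. The axially symmetric instanton does not feel the nonlinearity, so they discarded it and computed a correction from elliptic fluctuations. The correction erodes the vortex at a rate independent of its amplitude, and this produces the exponential. The calculation relies on a truncation and on an assumed pair correlation function, and it leaves the coefficient in (\ref{fls}) undetermined.

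To our knowledge, Eq.~(\ref{fls}) has remained the only analytic prediction for this tail. The instanton equations were later studied with an ansatz of elliptic vortices \cite{KF}, and the FLS solution is still listed among the known optimal fluctuations of turbulence \cite{SRF}. There are reasons to suspect that the large-scale sink matters. Friction modifies the direct cascade \cite{Bernard}. In simulations with a steady force, the vortex amplitudes have a nearly Gaussian tail under linear drag and an exponential one under scale-selective drag \cite{Tsang}. Rigorous theory supplies upper bounds on exponential moments \cite{KS}, and large deviation principles for weak noise at fixed viscosity \cite{BC,BFZ}. The latter concern a different limit, since the Reynolds number of a strong fluctuation grows with its amplitude.

Here we determine the tail from the full nonlinear equation. We work on a sphere of any size relative to $L$, where the problem is exactly homogeneous and isotropic, and we take pumping whose correlation decreases with distance. We prove that
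\begin{equation}
\left|\ln\Prob(\varpi>x\sigma)+\frac{x^2}{2}\right|\le C\ln x,\qquad x\ge2.
\label{main}
\end{equation}
Here $\sigma^2$ is the variance that $\varpi$ would have without the nonlinear term. The constant $C$ depends only on the shapes of the pumping correlation function and of the averaging kernel. It does not depend on $H$, on the viscosity $\nu$ or on the friction $\alpha$. At the scales of the direct cascade the exponent is
\begin{equation}
\lim_{a\to\infty}\frac{\ln\Prob(\varpi>a)}{a^2}
=-\frac{\alpha}{H}\left[1+O\!\left(\frac{R^2}{L^2}+\frac{\nu}{\alpha L^2}\right)\right].
\label{inertial}
\end{equation}
The tail is thus Gaussian up to a power-law factor, and its exponent contains no $\ln(L/R)$. The error in (\ref{main}) is too small to hold a term linear in $\varpi$, even as a correction. The axially symmetric instanton gives the exact exponent. We prove the same for a finite time, including the case $\alpha=\nu=0$ in which FLS perform their calculation. We also find the exact exponent for pumping with a finite correlation time.

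Two known ideas enter the proof. The first is that incompressible stirring cannot make a diffusing field more concentrated than diffusion alone does, which Hess-Childs, Raqu\'epas and Rowan proved in Euclidean space \cite{HRR}. The second is that conservation of angular momentum stabilizes a monotone vortex \cite{CM,CWZ}. The new step is an inequality that carries both ideas over to white noise, when the velocity depends on that same noise, with only a logarithmic loss.

Section~\ref{sec:basic} states the results precisely. Section~\ref{sec:rearr} derives the inequality, and Sec.~\ref{sec:inst} obtains the tails from it. Section~\ref{sec:disc} compares the answer with (\ref{fls}) and says what remains open.

\section{Basic equations}
\label{sec:basic}

We measure lengths in units of the radius and normalize the area to one. We write $(f,g)$ for the integral of $fg$, $\|f\|^2=(f,f)$, and $\langle\dots\rangle$ for ensemble averages. The observation point is the north pole and $z=\cos\theta$. A function of $z$ alone is called zonal, and a prime means $d/dz$. The vorticity has zero mean and obeys
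\begin{equation}
\partial_t\omega+{\bm v}\cdot\nabla\omega=-A\omega+\phi,\qquad
A=\alpha-\nu\Delta,\qquad {\bm v}={\bm r}\times\nabla\Delta^{-1}\omega,
\label{ns}
\end{equation}
with $\alpha,\nu\ge0$. We put $f_s=e^{-sA}f$. The smallest eigenvalue of $A$ on functions of zero mean is $\gamma=\alpha+2\nu$, and $Az=\gamma z$. Integration by parts gives $(z,{\bm v}\cdot\nabla\omega)=\pm(\omega,\partial_\varphi\Delta^{-1}\omega)=0$, where $\varphi$ is the longitude. So the angular momentum obeys a closed equation,
\begin{equation}
\frac{d}{dt}(z,\omega)=-\gamma(z,\omega)+(z,\phi).
\label{momentum}
\end{equation}

The pumping is Gaussian with zero mean and
\begin{equation}
\langle\phi(t,{\bm r}_1)\phi(0,{\bm r}_2)\rangle=\delta(t)\,\chi({\bm r}_1\cdot{\bm r}_2),\qquad
\chi(z)=\sum_{l\ge1}(2l+1)\chi_lP_l(z),
\label{pump}
\end{equation}
where $P_l$ are the Legendre polynomials and $\chi_l\ge0$. We assume that $\chi$ is smooth and that $\chi'>0$ on $[-1,1]$. An example is $e^{\beta z}$ minus its mean, which for large $\beta$ is a narrow Gaussian bump. We define $H=\chi(1)$ and $L^{-2}=2\chi'(1)/H$. The letter $\chi$ also denotes the integral operator with this kernel. It commutes with $A$, its trace is $H$, and its norm is at most $H$. We use the standard facts that smooth data give smooth global solutions of (\ref{ns}), and that for $\nu>0$ steady states (invariant measures) exist and consist of smooth fields \cite{KS,Sphere}. Uniqueness of the steady state is not needed.

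The coarse-grained vorticity is $\varpi=(K,\omega)$. The kernel $K(z)\ge0$ is smooth, nondecreasing and nonconstant, with unit integral. Its width is $R$, where $R^2=2(K,1-z)$. We may replace $K$ by $k=K-1$. Choose $B$ and define $m$ by
\begin{equation}
0\le k'\le B,\qquad |(\Delta k)'|\le2B,\qquad m=\min_z(\chi k)'.
\label{Bm}
\end{equation}
We show in Sec.~\ref{sec:mono} that $m>0$. Throughout, $C$ stands for constants that depend only on $B$ and $H/m$.

Without the nonlinear term, pumping for a time $T$ gives $\varpi$ the variance
\begin{equation}
\sigma_T^2=\int_0^T(k_s,\chi k_s)\,ds,\qquad
\sigma^2\equiv\sigma_\infty^2=\sum_{l\ge1}\frac{(2l+1)\chi_lK_l^2}{2[\alpha+\nu l(l+1)]},
\label{sigma}
\end{equation}
where $K_l=(K,P_l)$ and $|K_l|\le1$. The inequality $1-P_l(z)\le l(l+1)(1-z)/2$ gives $K_l^2\ge1-l(l+1)R^2/2$. Hence, for $\alpha>0$,
\begin{equation}
1-\frac{R^2}{2L^2}-\frac{\nu}{\alpha L^2}\le\frac{2\alpha\sigma^2}{H}\le1,
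\end{equation}
so (\ref{inertial}) follows from (\ref{main}). Note that $\sigma$ is not $\varpi_{rms}$. In a developed cascade with weak friction it is expected to be much larger.

We shall also need
\begin{equation}
\frac{m^2}{H}\,\Lambda\le\sigma_T^2\le H\Lambda,\qquad \Lambda=\int_0^Te^{-2\gamma s}ds.
\label{Lambda}
\end{equation}
The lower bound comes from the term $l=1$ alone, since $\chi_1K_1=(z,\chi k)\ge m/3$ and $3\chi_1\le H$.

Our results are the following.

\emph{A. Steady state.} For $\nu>0$ and $\alpha\ge0$, every steady state satisfies (\ref{main}).

\emph{B. Finite time.} Let $\alpha,\nu\ge0$. Start at $t=-T$ from a smooth vorticity $\omega_{in}$ that is independent of the later pumping and satisfies $\langle\exp(\|\omega_{in}\|^2/2\Omega^2)\rangle\le2$ for some $\Omega$. Measure $\varpi$ at $t=0$. If
\begin{equation}
x\ge C,\qquad \gamma T\le2\ln x,\qquad x\,e^{-\gamma T}\Omega\le\sigma_T\sqrt{\ln x},
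\label{cond}
\end{equation}
then (\ref{main}) holds with $\sigma_T$ in place of $\sigma$.

\emph{C. Finite correlation time.} Let $\gamma>0$. Replace $\delta(t)$ in (\ref{pump}) by a continuous correlation function $c(t)\ge0$ with unit integral, and put
\begin{equation}
\sigma_c^2=\int_0^\infty\!\!\int_0^\infty c(s_1-s_2)(k_{s_1},\chi k_{s_2})\,ds_1ds_2,\qquad
\rho=\frac{B\sqrt{Hc(0)}}{\gamma}.
\end{equation}
Then every statistically stationary smooth solution satisfies, for $a\ge\rho$,
\begin{equation}
\frac12\exp\left[-\frac{(a+6\rho)^2}{2\sigma_c^2}\right]\le\Prob(\varpi\ge a)\le\exp\left[-\frac{(a-\rho)^2}{2\sigma_c^2}\right].
\label{colored}
\end{equation}

Reflection in a plane through the poles changes the sign of $\varpi$ and preserves the equation and the statistics of the pumping. The same results therefore hold for the negative tail.

\section{Rearrangement of vorticity}
\label{sec:rearr}

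\subsection{Monotone profiles}
\label{sec:mono}

We call a function \emph{increasing} if it is zonal and nondecreasing in $z$. Let $f^*$ be the increasing function whose values occupy the same areas as those of $f$. We use two classical inequalities:
\begin{equation}
(f,g)\le(f^*,g^*),\qquad (f,{\cal K}g)\le(f^*,{\cal K}g^*).
\label{riesz}
\end{equation}
The first is due to Hardy and Littlewood. The second, due to Baernstein and Taylor \cite{BT}, holds for any operator ${\cal K}$ whose kernel is a bounded nondecreasing function of ${\bm r}_1\cdot{\bm r}_2$. It applies to $\chi$. It also applies to $e^{-sA}$, because the heat kernel of the sphere decreases with distance \cite{Chavel}.

Such an operator maps increasing functions to increasing functions. To see this, take two points and reflect in the plane that bisects them. The difference of the values of ${\cal K}g$ at these points becomes an integral, over a hemisphere, of a product of two nonnegative differences. Applying this to the kernel $\chi(z)-z\min\chi'$ gives $m\ge(z,k)\min\chi'>0$. Applying $e^{-sA}$ to the increasing functions $f-b_-z$ and $b_+z-f$ gives, for zonal $f$,
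\begin{equation}
b_-\le f'\le b_+\quad\Longrightarrow\quad b_-e^{-\gamma s}\le (f_s)'\le b_+e^{-\gamma s}.
\label{slope}
\end{equation}
We also note that a zonal $f$ of zero mean has $\|f\|\le\max|f'|$.

For an increasing $g$, write $p\prec g$ if $(f,p^*)\le(f,g)$ for every increasing square-integrable $f$. In words, $p$ is less concentrated than $g$. The quantity $(f,p^*)$ is the supremum of $(\tilde f,p)$ over the rearrangements $\tilde f$ of $f$, so it is convex and continuous in $p$. The set $\{p\prec g\}$ is therefore convex and closed in $L^2$. It is bounded, since $\|p\|^2\le(p^*,g)\le\|g\|^2$. The argument that gave (\ref{slope}) also gives, for $p\prec g$ and $q=g-p^*$,
\begin{equation}
(z,q)\ge0,\qquad b_-(z,q)\le(f,q)\le b_+(z,q).
\label{test}
\end{equation}

Now let $S$ be the propagator of $\partial_tf+{\bm v}\cdot\nabla f=-Af$ over a time $h$, for any smooth incompressible ${\bm v}$. Its adjoint satisfies
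\begin{equation}
p\prec g\quad\Longrightarrow\quad S^\dagger p\prec g_h .
\label{compare}
\end{equation}
The proof is that of \cite{HRR}, transferred to the sphere. By Trotter's formula, $S^\dagger$ is a limit of products of area-preserving transports and of operators ${\cal K}=e^{-\delta A}$ with small $\delta$. Transport leaves $p^*$ unchanged. For increasing $f$, Eq.~(\ref{riesz}) gives
\[
(f,({\cal K}p)^*)\le({\cal K}f,p^*)\le({\cal K}f,g)=(f,{\cal K}g).
\]
So each factor preserves the ordering, and the limit does too, because closed convex sets are weakly closed.

\subsection{Smoothed maximum}

Equation (\ref{compare}) bounds the response of $\varpi$ to the pumping at earlier times. For white noise this is not enough. The response depends, through the velocity, on the later pumping, so it cannot be used as the integrand of an It\^o integral. We instead follow forward in time a functional of the vorticity that advection cannot increase.

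Let $G$ be a smooth increasing function of zero mean with
\begin{equation}
G'\le b,\qquad |(\Delta G)'|\le2b,\qquad\text{so that}\quad |(AG)'|\le\gamma b.
\label{G}
\end{equation}
For $p\prec G_s$ put $q=G_s-p^*$ and define two nonnegative deficits,
\begin{equation}
D_s(p)=(z,q),\qquad E_s(p)=\|G_s\|^2-\|p\|^2=2(G_s,q)-\|q\|^2 .
\end{equation}
The first is concave in $p$. By (\ref{slope}) and (\ref{test}),
\begin{equation}
E_s(p)\le2b\,e^{-\gamma s}D_s(p).
\label{ED}
\end{equation}
The functional is
\begin{equation}
V_s[f]=\max_{p\prec G_s}\left\{(p,f)+\frac{\varepsilon(s)}{2}E_s(p)\right\},\qquad
\varepsilon(s)=\kappa\int_0^{T+\tau-s}e^{-2\gamma r}dr,
\label{V}
\end{equation}
where $0\le s\le T$ is the time left until the observation, and $\kappa,\tau>0$ are chosen later. For $\varepsilon=0$ this would be the largest value of $(G_s,\cdot)$ on the rearrangements of $f$. The quadratic term is Moreau's smoothing \cite{Moreau}, and it bounds the It\^o correction.

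The function $\varepsilon$ decreases and solves $-d\varepsilon/ds+2\gamma\varepsilon=\kappa$. Since $2\gamma/(1-e^{-2\gamma r})\le2\gamma+1/r$,
\begin{equation}
\int_0^T\frac{ds}{\varepsilon(s)}\le\frac{2\gamma T+\ln(1+T/\tau)}{\kappa}.
\label{inteps}
\end{equation}
At the two ends of the time interval,
\begin{equation}
V_0[f]\ge(G,f),\qquad V_T[f]\le e^{-\gamma T}\|G\|\,\|f\|+\frac{\kappa\tau}{2}\|G\|^2 .
\label{ends}
\end{equation}

\subsection{One time step}

Consider a kick $\xi$ followed by evolution for a time $h$. We claim that, for all sufficiently small $h$,
\begin{equation}
V_s[S(f+\xi)]\le V_{s+h}[f]+(\tilde p,\xi)+\frac{\|\xi\|^2}{2\varepsilon(s)}
+2h\kappa b\,e^{-\gamma(s+h)}D_{s+h}(\tilde p).
\label{step}
\end{equation}
Here $\tilde p\prec G_{s+h}$ is a continuous function of $f$. The essential point is that $\tilde p$ depends neither on $\xi$ nor on the velocity during the step.

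To prove this, take $p\prec G_s$ and $q=G_s-p^*$. By (\ref{compare}), $S^\dagger p\prec(p^*)_h=G_{s+h}-q_h$, and $(p^*)_h\prec G_{s+h}$. Therefore
\begin{align}
D_{s+h}(S^\dagger p)&\ge(z,q_h)=e^{-\gamma h}D_s(p),\\
E_{s+h}(S^\dagger p)&\ge2(G_{s+2h},q)-\|q_h\|^2\ge E_s(p)-2(G_s-G_{s+2h},q).
\end{align}
By (\ref{G}) and (\ref{slope}), the slope of $G_s-G_{s+2h}$ is at most $2h\gamma be^{-\gamma s}$. Using (\ref{test}) we obtain
\begin{equation}
E_s(p)\le E_{s+h}(S^\dagger p)+4h\gamma b\,e^{-\gamma(s-h)}D_{s+h}(S^\dagger p).
\end{equation}
It follows that $V_s[Sf]\le U[f]$ for every $f$, where
\begin{equation}
U[f]=\max_{p\prec G_{s+h}}\left\{(p,f)+\frac{\varepsilon(s)}{2}E_{s+h}(p)
+2h\gamma b\,\varepsilon(s)e^{-\gamma(s-h)}D_{s+h}(p)\right\}.
\end{equation}
The velocity does not appear in $U$.

The expression in braces remains concave after adding $\varepsilon(s)\|p\|^2/2$. So it has a unique maximizer $\tilde p$, which is Lipschitz in $f$. At any other admissible $p$ it is smaller by at least $\varepsilon(s)\|p-\tilde p\|^2/2$. Consequently
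\begin{equation}
U[f+\xi]\le U[f]+(\tilde p,\xi)+\frac{\|\xi\|^2}{2\varepsilon(s)}.
\end{equation}
Finally, use $\tilde p$ as a trial function in $V_{s+h}[f]$ and apply (\ref{ED}):
\begin{equation}
U[f]-V_{s+h}[f]\le b\,e^{-\gamma(s+h)}
\left[\varepsilon(s)-\varepsilon(s+h)+2h\gamma\varepsilon(s)e^{2\gamma h}\right]D_{s+h}(\tilde p).
\end{equation}
The bracket equals $h\kappa+O(h^2)$ uniformly in $s$, so it is at most $2h\kappa$ for small $h$. This proves (\ref{step}).

We apply (\ref{step}) as follows. Divide $[-T,0]$ into steps of length $h$. Let $\xi$ be the integral of $\phi$ over a step, and let $S$ be built from the \emph{true} velocity of (\ref{ns}) during that step. Define $\omega^h$ by iterating $f\mapsto S(f+\xi)$ from $\omega_{in}$. At the start of each step, $\omega^h$ and $\tilde p$ are determined by the past, while $\xi$ is independent of the past.

The field $\omega^h$ converges to $\omega$. Indeed, let $W(t)=\int_{-T}^t\phi\,dt$, and let $W^h$ be the step function generated by the kicks. Both $\omega-W$ and $\omega^h-W^h$ solve the advection-diffusion equation with velocity ${\bm v}$, with sources $-({\bm v}\cdot\nabla+A)W$ and $-({\bm v}\cdot\nabla+A)W^h$ respectively. Since $S$ is a contraction, at $t=0$ we have almost surely
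\begin{equation}
\|\omega^h-\omega\|\le\int_{-T}^0\|({\bm v}\cdot\nabla+A)(W^h-W)\|\,dt\to0\qquad(h\to0).
\label{conv}
\end{equation}

\section{Instanton}
\label{sec:inst}

The axially symmetric instanton is the flow driven by the force $\lambda\chi k_{-t}$, where $\lambda$ sets the amplitude. This force is increasing, with slope at least $\lambda me^{\gamma t}$. We shall see that this slope cancels the last term of (\ref{step}) in both the upper and the lower bound.

In the next two subsections we assume (\ref{cond}) and take $\tau=\Lambda/x^2$. Since $T/\Lambda\le1+2\gamma T$, Eq.~(\ref{inteps}) becomes
\begin{equation}
\int_0^T\frac{ds}{\varepsilon(s)}\le\frac{C\ln x}{\kappa}.
\label{log}
\end{equation}

\subsection{Upper bound}

Take $\lambda=x/\sigma_T$, $G=\lambda k$, $b=\lambda B$ and $\kappa=m/4B$. The kick is Gaussian with covariance $h\chi$. Conditionally on the past,
\begin{equation}
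\ln\left\langle\exp\left[(\tilde p,\xi)+\frac{\|\xi\|^2}{2\varepsilon}\right]\right\rangle
=\frac h2(\tilde p,\chi\tilde p)+\frac{hH}{2\varepsilon}+O(h^2).
\end{equation}
The remainder is uniform, because $\tilde p$ is bounded in $L^2$ and $\varepsilon\ge\varepsilon(T)>0$.

Put $g=G_{s+h}$ and $q=g-\tilde p^*$. By (\ref{riesz}),
\begin{equation}
(\tilde p,\chi\tilde p)\le(\tilde p^*,\chi\tilde p^*)=(g,\chi g)-(\chi g,q)-(\chi\tilde p^*,q)
\le(g,\chi g)-\lambda m\,e^{-\gamma(s+h)}D_{s+h}(\tilde p).
\end{equation}
In the last step we used that $\chi\tilde p^*$ is increasing, together with (\ref{slope}) and (\ref{test}). Since $2\kappa b=\lambda m/2$, the deficit term here cancels the last term of (\ref{step}).

Now exponentiate (\ref{step}), average step by step, and let $h\to0$ using (\ref{conv}) and Fatou's lemma. The result is
\begin{equation}
\ln\langle e^{\lambda\varpi}\rangle\le\frac{\lambda^2\sigma_T^2}{2}+\frac H2\int_0^T\frac{ds}{\varepsilon(s)}
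+\ln\langle e^{V_T[\omega_{in}]}\rangle .
\end{equation}
The second term is at most $C\ln x$ by (\ref{log}). For the third, (\ref{ends}) and Young's inequality give
\[
V_T[\omega_{in}]\le\frac{\|\omega_{in}\|^2}{2\Omega^2}
+\frac{\lambda^2B^2}{2}\left(e^{-2\gamma T}\Omega^2+\kappa\tau\right).
\]
By (\ref{cond}) and (\ref{Lambda}), this term is also at most $C\ln x$. Markov's inequality then yields
\begin{equation}
\Prob(\varpi>x\sigma_T)\le\exp(-x^2/2+C\ln x).
\label{upper}
\end{equation}

\subsection{Lower bound}

We select the realizations in which the linear problem has a large fluctuation, and show that the nonlinear one has it too. Take $n\in[x,2x]$ and $\lambda=n/\sigma_T$. Define the weight
\begin{equation}
w=\exp\left[-\frac{(Y-y)^2}{2\eta^2}\right],\quad
Y=\int_{-T}^0(k_{-t},\phi)\,dt,\quad
\eta=\frac{4\sqrt{\ln x}}{\lambda},\quad y=\lambda(\sigma_T^2+\eta^2).
\end{equation}
The variable $Y$ is Gaussian with variance $\sigma_T^2$, so
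\begin{equation}
\langle w\rangle=\left(1+\sigma_T^2/\eta^2\right)^{-1/2}x^{-8}e^{-n^2/2}\ge x^{-10}e^{-n^2/2}.
\label{weight}
\end{equation}
Let $\langle\dots\rangle_w$ denote averages in the ensemble with density $w/\langle w\rangle$. The statistics of $\omega_{in}$ are the same in both ensembles.

Let $Y_t$ be the integral defining $Y$, stopped at time $t$. The mean of $w$ conditioned on the past is a Gaussian function of $Y_t$, with center $y$ and variance $\eta^2+\sigma_{-t}^2$. By Girsanov's theorem, in the weighted ensemble
\begin{equation}
\phi=\lambda_t\,\chi k_{-t}+\tilde\phi,\qquad \lambda_t=\frac{y-Y_t}{\eta^2+\sigma_{-t}^2},
\label{girsanov}
\end{equation}
where $\tilde\phi$ is a noise with the statistics (\ref{pump}). Differentiation gives $d\lambda_t/dt=-(k_{-t},\tilde\phi)/(\eta^2+\sigma_{-t}^2)$. So $\lambda_t$ is a Gaussian martingale with mean $\lambda$ and variance at most $\eta^{-2}$. In particular, its excursions below $\lambda/2$ are small:
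\begin{equation}
\langle(\lambda/2-\lambda_t)_+\rangle_w\le\eta^{-1}e^{-\lambda^2\eta^2/8}\le\lambda/x^2,
\label{rare}
\end{equation}
where $(\dots)_+$ is the positive part.

We now bring in the angular momentum by writing
\begin{equation}
\varpi=B(z,\omega)-(G,\omega),\qquad G=Bz-k .
\label{split}
\end{equation}
The first term is known exactly from (\ref{momentum}). The function $G$ is increasing, so an \emph{upper} bound on the second term follows from (\ref{step}). Here $\|G\|\le B$, and (\ref{G}) holds with $b=2B$. We take $\kappa=\lambda m/8B$, so that again $2\kappa b=\lambda m/2$.

Consider the step that begins at $t=-s-h$. Up to errors whose mean is $o(h)$, the conditional mean of $\xi$ is $h\lambda_t\chi k_{s+h}$ and that of $\|\xi\|^2$ is $hH$. Put $Z=(G_{s+h}-\tilde p,\chi k_{s+h})$. By (\ref{riesz}), (\ref{slope}) and (\ref{test}),
\begin{equation}
m\,e^{-\gamma(s+h)}D_{s+h}(\tilde p)\le Z\le2HB^2e^{-2\gamma(s+h)} .
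\end{equation}
Since $Z\ge0$,
\begin{equation}
\lambda_t(\tilde p,\chi k_{s+h})\le\lambda_t(G_{s+h},\chi k_{s+h})-\frac\lambda2Z+(\lambda/2-\lambda_t)_+Z .
\end{equation}
The term $-\lambda Z/2$ cancels the last term of (\ref{step}).

Average (\ref{step}), sum over the steps and let $h\to0$. The limit may be taken under the average because $\langle\|\omega^h\|^2\rangle_w$ stays bounded. With (\ref{rare}) we find
\begin{equation}
\langle(G,\omega)\rangle_w\le\lambda\int_0^T(G_s,\chi k_s)\,ds
+\frac H2\int_0^T\frac{ds}{\varepsilon(s)}+\frac{2HB^2\Lambda\lambda}{x^2}+\langle V_T[\omega_{in}]\rangle .
\label{meanG}
\end{equation}
Each of the last three terms is at most $C\ln x/\lambda$. For the first of them this is (\ref{log}), and for the second it is (\ref{Lambda}). For the third we use (\ref{ends}), (\ref{Lambda}), (\ref{cond}) and $\langle\|\omega_{in}\|^2\rangle\le2\Omega^2$.

On the other hand, (\ref{momentum}) and (\ref{girsanov}) give
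\begin{equation}
\langle(z,\omega)\rangle_w=e^{-\gamma T}\langle(z,\omega_{in})\rangle+\lambda\int_0^T(z_s,\chi k_s)\,ds,
\end{equation}
and the first term on the right is at most $C\ln x/\lambda$ in absolute value. Substituting into (\ref{split}) we obtain
\begin{equation}
\langle\varpi\rangle_w\ge\lambda\sigma_T^2-\frac{C_1\ln x}{\lambda}\ge\sigma_T\left(n-\frac{C_1\ln x}{x}\right),
\label{mean}
\end{equation}
with a constant $C_1$ independent of $n$. Thus the nonlinear loss of mean vorticity \emph{decreases} as the vortex grows stronger.

A crude bound on the second moment completes the argument. Split $\omega$ into three fields advected by the true velocity. They are generated by $\omega_{in}$, by $\lambda_t\chi k_{-t}$ and by $\tilde\phi$. By the enstrophy balance, their root-mean-square norms are at most $\sqrt2\,e^{-\gamma T}\Omega$, $\sqrt2\,\lambda HB\Lambda$ and $\sqrt{H\Lambda}$. Hence $\langle\varpi^2\rangle_w\le Cx^2\sigma_T^2$.

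Choose $n=x+(C_1+1)\ln x/x$, which lies in $[x,2x]$ for $x\ge C$. With $a=x\sigma_T$, Eq.~(\ref{mean}) gives $\langle(\varpi-a)_+\rangle_w\ge\sigma_T/x$. By the Cauchy-Schwarz inequality, the weighted probability of $\varpi>a$ is at least $1/(Cx^4)$. Since $w\le1$, Eq.~(\ref{weight}) yields
\begin{equation}
\Prob(\varpi>x\sigma_T)\ge\frac{\langle w\rangle}{Cx^4}\ge\exp(-x^2/2-C\ln x).
\end{equation}
Together with (\ref{upper}), this proves statement B.

\subsection{Steady state}

We first recall the standard exponential bound on the enstrophy \cite{KS}. Put $X=\gamma\|\omega\|^2/H$. By It\^o's formula, the drift of $e^{X/2}$ is at most
\[
\frac\gamma2(1-X)e^{X/2}\le\frac\gamma2\left(2-e^{X/2}\right).
\]
Every steady state therefore satisfies
\begin{equation}
\left\langle\exp\left(\gamma\|\omega\|^2/2H\right)\right\rangle\le2 .
\label{enstrophy}
\end{equation}
So it can serve as the initial condition in statement B, with $\Omega^2=H/\gamma$.

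Take $T=2\gamma^{-1}\ln x$. Then $\Omega\le C\sigma_T$ by (\ref{Lambda}), and $0\le\sigma^2-\sigma_T^2\le Hx^{-4}/2\gamma\le Cx^{-4}\sigma_T^2$. The number $\bar x=x\sigma/\sigma_T$ satisfies $0\le\bar x^2-x^2\le C$, and it obeys (\ref{cond}) once $x\ge C$. Statement B at $\bar x$ gives (\ref{main}) for $x\ge C$. The range $2\le x\le C$ follows from the monotonicity of the probability, after enlarging the constant. This proves statement A.

The leading order does not require a smooth kernel. Let $K$ be, for instance, the uniform average over a cap. Smoothing it by the heat flow changes it by a function $\delta K$ that can be made arbitrarily small in $L^2$, and changes $\sigma$ correspondingly little. By (\ref{enstrophy}), the probability that $\varpi$ changes by more than $\zeta a$ is at most $2\exp(-\gamma\zeta^2a^2/2H\|\delta K\|^2)$. Letting $a\to\infty$, then $\delta K\to0$, and then $\zeta\to0$, we get $a^{-2}\ln\Prob(\varpi>a)\to-1/2\sigma^2$. So (\ref{inertial}) holds for the sharp average as well.

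\subsection{Finite correlation time}

When the pumping is an ordinary function of time, (\ref{compare}) is sufficient. In a stationary solution the initial data are forgotten at the rate $\gamma$. For any increasing $G$ of zero mean we therefore have
\begin{equation}
(G,\omega)=\int_0^\infty(p(s),\phi(-s))\,ds,\qquad p(s)\prec G_s,
\label{duhamel}
\end{equation}
where $p(s)$ is $G$ evolved back from $0$ to $-s$ by the adjoint propagator.

For the upper bound take $G=k$. Then $\varpi$ is at most the supremum of the integral in (\ref{duhamel}) over all deterministic paths with $p(s)\prec k_s$. This is a supremum of centered Gaussian variables. Its mean is at most $B\int_0^\infty e^{-\gamma s}\langle\|\phi\|\rangle ds\le\rho$. Each variable has variance at most $\sigma_c^2$, because $c\ge0$ and, by (\ref{riesz}),
\[
(p(s_1),\chi p(s_2))\le(k_{s_1},\chi k_{s_2}).
\]
By the Gaussian concentration inequality \cite{Borell}, such a supremum exceeds its mean by $r$ with probability at most $e^{-r^2/2\sigma_c^2}$. This is the upper bound in (\ref{colored}).

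For the lower bound put $Y=\int_0^\infty(k_s,\phi(-s))\,ds$, and weight the ensemble by $\exp(\lambda Y-\lambda^2\sigma_c^2/2)$ with $\lambda>0$. In the weighted ensemble $\phi=\lambda u+\tilde\phi$, where $\tilde\phi$ has the original statistics and
\[
u(t)=\int_0^\infty c(t+s)\,\chi k_s\,ds
\]
is increasing. Take $G=Bz-k$ in (\ref{duhamel}), and note that $(p(s),u)\le(G_s,u)$. Then (\ref{split}) and (\ref{momentum}) give
\begin{equation}
\varpi\ge\lambda\sigma_c^2-2\Xi,\qquad Y\le\lambda\sigma_c^2+\Xi,\qquad
\Xi=B\int_0^\infty e^{-\gamma s}\|\tilde\phi(-s)\|\,ds .
\end{equation}
The event $\Xi\le2\rho$ has weighted probability at least $1/2$. Choose $\lambda\sigma_c^2=a+4\rho$, so that $\varpi\ge a$ on this event. Removing the weight costs at most a factor $\exp(\lambda^2\sigma_c^2/2+2\lambda\rho)\le\exp[(a+6\rho)^2/2\sigma_c^2]$. This proves statement C.

\section{Discussion}
\label{sec:disc}

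Statement B permits a direct test of the mechanism behind (\ref{fls}). For a fluctuation built during a time $T$ without friction or viscosity, the instanton equations of FLS give
\begin{equation}
\ln{\cal P}(a)\approx-\frac{(a+\Gamma T)^2}{2HT}.
\label{drift}
\end{equation}
The erosion rate is $\Gamma\sim H^{2/3}[\ln(L/R)]^{-1/3}$, up to a double logarithm. The optimal duration is $T=a/\Gamma$, which leads to the exponent $-2\Gamma a/H$. The size of the domain does not enter their calculation, so it makes the same prediction for a sphere with $L\ll1$.

Now put $\alpha=\nu=0$ and $T=\mu a/\Gamma$ with $\mu$ fixed. Then $\sigma_T^2=H_RT$, where $H_R=(k,\chi k)=H[1+O(R^2/L^2)]$. As $a\to\infty$, the variable $x=a/\sigma_T$ grows like $\sqrt a$ while $x\Omega/\sigma_T$ stays constant. So (\ref{cond}) holds for any $\Omega$, and
\begin{equation}
\ln\Prob(\varpi>a)=-\frac{\Gamma a}{2\mu H_R}+O(\ln a).
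\end{equation}
Equation (\ref{drift}) predicts $-(1+\mu)^2\Gamma a/2\mu H$ instead. At the duration that FLS find optimal, $\mu=1$, their exponent is four times too large for $R\ll L$. The true exponent has no optimum, and keeps decreasing in magnitude as $\mu$ grows. On the sphere there is thus no erosion at a constant rate. A slower fluctuation is cheaper, and it is dissipation that limits the duration and fixes the tail.

This also shows where the analogy with a passive scalar ends. Our upper bound uses only incompressibility and causality, so it holds for any advected scalar. The lower bound uses (\ref{momentum}). A passive blob survives only if the surrounding flow happens not to stretch it. The probability of this decays exponentially with time, which is the origin of the exponential scalar tails \cite{Scalar}. A monotone vortex cannot be spread out without reducing the angular momentum, which the flow conserves. In our bounds its survival costs only a power of $x$.

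The results have limits. The constant $C$ is uniform in $H$, $\alpha$ and $\nu$, but it depends on $L$ and $R$ measured in units of the radius, and our bound on it deteriorates as these become small. Equation (\ref{main}) determines the far tail for every fixed set of parameters, whether or not the inverse cascade reaches the size of the sphere. It says nothing about amplitudes comparable to $\varpi_{rms}$ when $\varpi_{rms}\ll\sigma$. Likewise, the test above takes $a\to\infty$ at a fixed radius. We have therefore not excluded an exponential range between $\varpi_{rms}$ and the Gaussian tail. Nor have we excluded that this range extends indefinitely when the domain is first made infinite and the friction is then removed. That order of limits remains open.

We have also assumed that $\chi$ decreases with distance, which implies that the largest scales receive some pumping. For pumping in a narrow band of wave numbers the instanton profile oscillates, and angular momentum no longer protects it. Whether its instabilities change the coefficient in (\ref{inertial}) is a natural next question.

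\end{document}
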